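\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{algorithm}{Algorithm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Pn}{\mathbb P(\mathbb C^{n+1})}
\newcommand{\Hd}{\mathcal H_{(d)}}
\newcommand{\CL}{\mathcal C_0}
\newcommand{\ii}{\mathbf i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Diag}{Diag}

\title{Certified homotopy tracking by chord steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beltr\'an and Leykin proved that a regular path of a linear homotopy can be followed in rational arithmetic, with bit complexity linear in its condition length $\CL$ and polynomial in the input size and in the logarithm of the largest condition number on the path. We give a short proof of this theorem from first principles. It uses a Lipschitz bound for the inverse of the condition number and one Taylor estimate, and no $\alpha$--theory. The proof also lowers the number of steps from $O(\sqrt n\,d^{3/2}\CL)$ to $1+68\sqrt d\,\CL$ and removes a hypothesis on the direction of the homotopy.
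\end{abstract}
\maketitle

\section{Introduction}

A homotopy method solves a system $f$ of $n$ homogeneous equations in $n+1$ unknowns, of degrees at most $d$, by deforming a system $g$ with a known zero $\zeta_0$. Along the segment
\[
f_t=(1-t)g+tf,\qquad 0\le t\le1,
\]
the zero traces a curve $\zeta_t$, and the task is to approximate $\zeta_1$. As in \cite{BL}, we assume that the path is \emph{regular}: $\zeta_t$ is continuous, and is a nonsingular zero of $f_t$ for every $t$.

Finding some zero of $f$ is not enough. A numerical tracker can jump from one curve to another, and in a monodromy computation such a jump changes the answer. One therefore wants a method which provably stays on the curve, and a bound on its cost. Shub \cite{Sh09} showed that the number of steps can be bounded by the length $\CL$ of the path $(f_t,\zeta_t)$ in the condition metric, which weights arc length by the condition number $\mu$ (definitions are in Section~\ref{sec:background}). Algorithms over the real numbers followed, and Beltr\'an and Leykin \cite{BL} obtained such a bound in the Turing model; see Table~\ref{table}.

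\begin{table}[ht]
\caption{Certified tracking of a segment. In the third row, $s$ is arc length on the unit sphere of systems.}\label{table}
\begin{tabular}{|c|c|c|}
\hline
Method & Steps, up to an additive constant & Arithmetic\\ \hline
\cite{Sh09} & $O(d^{3/2}\CL)$ & real, not constructive\\ \hline
\cite{Be}, \cite{DMS} & $O(d^{3/2}\CL)$ & real\\ \hline
\cite{BC} & $O(d^{3/2}\int\mu^2\,ds)$ & real\\ \hline
\cite{BL} & $79\sqrt{n+1}\,d^{3/2}\CL$ & rational\\ \hline
Theorem \ref{th:main} & $68\sqrt d\,\CL$ & rational\\ \hline
\end{tabular}
\end{table}

Our aim is a simple proof of their main theorem \cite[Theorem 2]{BL}. We obtain it in the following form. Here $S$ is the number of nonzero monomials of $f$ and $g$, $h$ bounds the bit length of the rational numbers in the input, and $\mu_{\max}=\max_t\mu(f_t,\zeta_t)$.

\begin{theorem}[Main]\label{th:main}
Let $f,g$ have coefficients in $\Q[\ii]$, let $(f_t,\zeta_t)$ be a regular path, and let $z_0\in\Q[\ii]^{n+1}$ satisfy
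\begin{equation}\label{eq:start}
d_R(z_0,\zeta_0)\le\frac1{10\sqrt d\,\mu(g,\zeta_0)}.
\end{equation}
On input $(f,g,z_0)$, the algorithm {\sc ChordTrack} of Section~\ref{sec:algorithm} uses only rational arithmetic and returns an approximate zero $z_*\in\Z[\ii]^{n+1}$ of $f$ with associated zero $\zeta_1$. Moreover:
\begin{enumerate}
\item After one preliminary Newton step, it makes at most $1+68\sqrt d\,\CL$ homotopy steps.
\item Its bit complexity is at most $1+\CL$ times a polynomial in $n,S,d,h$ and $\log_2\mu_{\max}$.
\item The integers in $z_*$ have absolute value at most $450\sqrt{nd}\,\mu(f,\zeta_1)$.
\end{enumerate}
\end{theorem}

The algorithm of \cite{BL} requires $d_R(z_0,\zeta_0)\le0.08793/(d^{3/2}\mu(g,\zeta_0))$, which implies (\ref{eq:start}). Its analysis also assumes that the angle between $g$ and $f-g$ stays away from $\pi$, and we do not need this. The bit size of the output is stated in \cite{BL} as $O(\log n+\log\mu(f,\zeta_1))$, with the dependence on the degree left implicit. Item (3) is that bound with an explicit term $O(\log d)$. Section~\ref{sec:example} shows that no algorithm can avoid this term.

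The proof is short because our algorithm differs from that of \cite{BL}. At each step we keep the Jacobian fixed at the current point, apply the resulting Newton correction (a \emph{chord step}) to a later system of the segment, and choose that system so that the whole displacement has a prescribed length. One inequality, (\ref{eq:chord}) below, compares a chord step with a true zero. It shows that there is no jumping, that the error stays small, and that the true path has advanced. It also gives the quadratic convergence of Newton's method. The only outside tools are the implicit function theorem and standard linear algebra, including the fact that rational linear systems and determinants can be computed in polynomial time \cite{Ed}.

\subsection{Previous work and sources of the ideas}
The condition number and its role in path following are due to Shub and Smale \cite{SS}. Counting steps by the condition length that each one consumes is Shub's idea \cite{Sh09}. Homotopy methods in finite precision go back to Malajovich \cite{Ma}. From \cite{BL} we take the plan of finding dyadic parameters by bisection and rounding each iterate to Gaussian integers. The proof in \cite{BL} rests on a $\gamma$--theorem and two variation lemmas from \cite{Be}, none of which is used here. The analysis in \cite{BC} is shorter than that of \cite{Be}, but does not reach the condition length.

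The closest step rule is that of Dedieu, Malajovich and Shub \cite{DMS}. They control both the motion of the system and the quantity $\|(Df_t(z)|_{z^\perp})^{-1}(f_t(z)-f_s(z))\|$, and they allow errors in the iterates. Our rule merges their two tests into one convex function. They then take a full Newton step, analyze it by projective $\alpha$--theory, and count iterations rather than bit operations. Taking the chord step itself is what lets us do without $\alpha$--theory.

Fixed Jacobians are classical, and are also used in interval trackers \cite{DL,GL}; Lee \cite{Lee} bounds the iterations of such a tracker by a different weighted length. Certified predictors for homotopies that move only the constant terms appear in \cite{HL}. Treating an inverse condition number as a Lipschitz function is a known device, see \cite{La,CET}, and so is the reproducing kernel of the Bombieri--Weyl product, see for instance \cite{ABBCS}. We gain a factor $d$ by differentiating this kernel only in directions orthogonal to the base point. We are not aware of an earlier bound of order $\sqrt d\,\CL$.

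\section{Technical background}\label{sec:background}

\subsection{Systems and distances}
On $\C^{n+1}$ we use $\ip xy=\sum x_j\overline{y_j}$. The Bombieri--Weyl product on forms of degree $l$ makes the monomials orthogonal, with $\|X^\alpha\|^2=\alpha_0!\cdots\alpha_n!/l!$. Let $\Hd$ be the space of systems of $n$ forms of degrees $d_1,\dots,d_n\ge1$, with the sum of these products. Let $\Sph$ be its unit sphere, and put $d=\max d_i$.

We write $d_\Sph$ for the angular distance in $\Sph$ and $d_R(x,y)=\arccos\frac{|\ip xy|}{\|x\|\|y\|}$ for the Riemannian distance in $\Pn$. A pair $(p,z)$ with $p\neq0$ is regarded as the point $(p/\|p\|,z)$ of $\Sph\times\Pn$, which carries the product distance $\dist=(d_\Sph^2+d_R^2)^{1/2}$.

The projection of a curve $x(t)$ to $\Pn$ has speed at most $\|\dot x\|/\|x\|$. Hence
\begin{equation}\label{eq:segment}
d_R(x,x')\le\|x-x'\|/r\quad\text{if every point of the segment $[x,x']$ has norm $\ge r>0$.}
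\end{equation}
For $\|z\|=1$ and $v,v'\perp z$ we have
\begin{equation}\label{eq:chart}
\tan d_R(z,z+v)=\|v\|,\qquad d_R(z+v,z+v')\le\|v-v'\|.
\end{equation}
We also use that $\tan\theta\le1.01\,\theta$ for $0\le\theta\le1/10$.

\subsection{Newton's method}
The projective Newton operator \cite{Sh93} is
\[
N_p(z)=z-(Dp(z)|_{z^\perp})^{-1}p(z).
\]
A point $z$ is an \emph{approximate zero} of $p$ with associated zero $\zeta$ if all its iterates are defined and $d_R(N_p^l(z),\zeta)\le2^{1-2^l}d_R(z,\zeta)$ for all $l\ge0$.

\subsection{The condition number}
Following \cite{SS}, let
\[
\mu(p,z)=\|p\|\,\big\|(Dp(z)|_{z^\perp})^{-1}\Diag(\sqrt{d_i}\,\|z\|^{d_i-1})\big\|,
\]
or $\infty$ if the inverse does not exist. It is convenient to work with the radius
\[
\rho(p,z)=\frac1{\sqrt d\,\mu(p,z)}.
\]
With $\Delta=\Diag(\sqrt{d_i})$ and $\|p\|=\|z\|=1$, the definition reads
\begin{equation}\label{eq:min}
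\sqrt d\,\rho(p,z)=\min\{\|\Delta^{-1}Dp(z)a\|:\ a\perp z,\ \|a\|=1\}.
\end{equation}
We shall see in Lemma~\ref{lem:lip} that $\rho\le1/\sqrt d$. The next result is proved in Section~\ref{sec:proofs}.

\begin{proposition}\label{prop:newton}
Let $\zeta$ be a nonsingular zero of $p$, and let $d_R(z,\zeta)\le\rho(p,\zeta)/10$. Then $z$ is an approximate zero of $p$ with associated zero $\zeta$, and $z_1=N_p(z)$ satisfies $d_R(z_1,\zeta)\le\rho(p,z_1)/64$.
\end{proposition}

\subsection{The condition metric}
A regular path is $C^1$ by the implicit function theorem. Its \emph{condition length} is
\[
\CL=\int_0^1\mu(f_t,\zeta_t)\,\Big\|\frac d{dt}\Big(\frac{f_t}{\|f_t\|},\zeta_t\Big)\Big\|\,dt,
\]
the speed being measured in $\Sph\times\Pn$. This is the quantity used in \cite{BL}. The speed of $f_t/\|f_t\|$ is at most
\[
\Lambda=\max\Big(1,\frac{\|f-g\|}{\min_t\|f_t\|}\Big).
\]

\section{A chord step}\label{sec:step}

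Say that $(t,z)$ is \emph{on track} if
\begin{equation}\label{eq:track}
d_R(z,\zeta_t)\le\rho/64,\qquad\text{where }\rho=\rho(f_t,z).
\end{equation}
Then $\rho>0$, since otherwise $z=\zeta_t$ would be a singular zero. Fix such a pair. For $s\in[t,1]$ with $\Real\ip{f_s}{f_t}>0$, define
\[
q_s=\frac{\|f_t\|^2}{\Real\ip{f_s}{f_t}}\,f_s,\qquad
y_s=z-(Df_t(z)|_{z^\perp})^{-1}q_s(z),
\]
\[
\delta(s)=\left(\frac{\|q_s-f_t\|^2}{\|f_t\|^2}+\frac{\|y_s-z\|^2}{\|z\|^2}\right)^{1/2}.
\]
For the other $s\in[t,1]$ put $\delta(s)=\infty$. Thus $q_s$ is the multiple of $f_s$ in the hyperplane tangent at $f_t$ to the sphere through $f_t$. The point $y_s$ is the chord step, and $\delta(s)$ is the relative size of the displacement from $(f_t,z)$ to $(q_s,y_s)$. We call $s$
\[
\text{\emph{short} if }\delta(s)<\frac\rho{25},\qquad
\text{\emph{good} if }\frac\rho{25}\le\delta(s)<\frac\rho{20},\qquad
\text{\emph{long} if }\delta(s)\ge\frac\rho{20}.
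\]

\begin{theorem}\label{th:step}
Let $(t,z)$ be on track.
\begin{enumerate}
\item The parameter $t$ is short. If $1$ is long, then the short, good and long parameters form three consecutive intervals, in this order, and the good one has length at least $\rho^2/(400\Lambda)$.
\item If $s$ is not long, then $\rho(f_s,\zeta_s)\le9\rho/8$. If moreover $d_R(z',y_s)\le\rho/200$, then $(s,z')$ is on track, and $z'$ is an approximate zero of $f_s$ with associated zero $\zeta_s$.
\item If $s$ is good, then the part of the path over $[t,s]$ has condition length at least $1/(68\sqrt d)$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:proofs}. We first turn the theorem into an algorithm.

\section{Computational considerations}\label{sec:comp}

In this section $(t,z)$ is on track and all data are rational.

\subsection{Comparing with the radius}\label{sec:compare}
We never compute $\rho$. By the definition of $\mu$, a rational number $r\geq0$ satisfies $r<\rho^2$ if and only if the Hermitian matrix
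\[
Df_t(z)\Big(I-\frac{zz^*}{\|z\|^2}\Big)Df_t(z)^*-r\,d\,\|f_t\|^2\Diag\big(d_i\|z\|^{2d_i-2}\big)
\]
is positive definite. Its entries lie in $\Q[\ii]$, so Sylvester's criterion decides this exactly. For rational $s$, we obtain $y_s$ from the linear system
\[
Df_t(z)(y_s-z)=-q_s(z),\qquad z^*(y_s-z)=0,
\]
and $\delta(s)^2$ is rational or infinite. Two comparisons therefore tell whether $s$ is short, good or long.

\subsection{Finding a good parameter}\label{sec:bisect}
Suppose that $1$ is long. Start with $[a,b]=[0,1]$ and test the midpoint $s$. If $s\le t$ or $s$ is short, set $a\leftarrow s$. If $s$ is long, set $b\leftarrow s$. Repeat until $s$ is good.

By Theorem~\ref{th:step}(1), $[a,b]$ always contains the good interval. So there are at most $\log_2(400\Lambda/\rho^2)$ halvings, and the result is a dyadic number with denominator at most $800\Lambda/\rho^2$.

\subsection{Rounding to Gaussian integers}\label{sec:round}
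Find by doubling the least power of two $M$ with $M>200\sqrt n/\rho$. Then $M\le400\sqrt n/\rho$. Scale $y_s$ so that a coordinate of largest modulus equals $M$, and round all real and imaginary parts to the nearest integer. The resulting vector $z'$ has integer parts in $[-M,M]$. Rounding moves the vector by at most $\sqrt n$ and does not change the coordinate equal to $M$. By (\ref{eq:segment}),
\[
d_R(z',y_s)\le\sqrt n/M<\rho/200.
\]

\section{The main algorithm}\label{sec:algorithm}

\begin{algorithm} $z_*=\text{\sc ChordTrack}(f,g,z_0)$.
\begin{enumerate}
\item[1.] Set $t\leftarrow0$ and $z\leftarrow N_g(z_0)$.
\item[2.] While $t<1$, make the following \emph{homotopy step} from $(t,z)$:
\begin{enumerate}
\item[(a)] If $1$ is not long, set $s\leftarrow1$. Otherwise find a good $s$ as in Section~\ref{sec:bisect}.
\item[(b)] Round $y_s$ to $z'$ as in Section~\ref{sec:round}.
\item[(c)] Set $(t,z)\leftarrow(s,z')$.
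\end{enumerate}
\item[3.] Return $z_*=z$.
\end{enumerate}
\end{algorithm}

\section{Proof of Theorem \ref{th:main}}

\subsection{Correctness and number of steps}
By (\ref{eq:start}) and Proposition~\ref{prop:newton}, the pair $(t,z)$ is on track after line~1. By Theorem~\ref{th:step}(2) it remains so after each homotopy step. Every step with $s<1$ uses a good parameter, so by Theorem~\ref{th:step}(3) it covers condition length at least $1/(68\sqrt d)$. There are at most $68\sqrt d\,\CL$ such steps, followed by one step with $s=1$. Theorem~\ref{th:step}(2) shows that the output is an approximate zero of $f$ with associated zero $\zeta_1$. It also shows that at every step
\begin{equation}\label{eq:size}
1/\rho\le\tfrac98\sqrt d\,\mu(f_s,\zeta_s),\qquad\text{and hence}\qquad M\le450\sqrt{nd}\,\mu(f_s,\zeta_s).
\end{equation}
For $s=1$ this is item (3).

\subsection{Bit complexity}
Let $\ell=\log_2(2nd\Lambda\mu_{\max})$. By (\ref{eq:size}) and Section~\ref{sec:comp}, each homotopy step makes $O(\ell)$ comparisons with $\rho$. The parameters it tests and the pair $(s,z')$ it produces have bit length $O(\ell)$, whatever the number of earlier steps. The pair produced by line~1 has bit length polynomial in $n,S,d,h$.

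Line~1 and each comparison require the following work: values and Jacobians of $f$ and $g$ at one point, Bombieri--Weyl products (sums of at most $S$ terms, with weights of $O(d\log 2d)$ bits), at most one linear system of order $n+1$, and at most $n$ determinants of order at most $n$. All this takes time polynomial in $n,S,d,h,\ell$; for the linear algebra see \cite{Ed}. The same holds for the rounding.

Finally, $\min_t\|f_t\|^2$ is positive and is one of the rational numbers
\[
\|f\|^2,\qquad\|g\|^2,\qquad\frac{\|f\|^2\|g\|^2-(\Real\ip fg)^2}{\|f-g\|^2}.
\]
So $\log_2\Lambda$ is bounded by a polynomial in $S,d,h$. Multiplying the cost of a step by the number of steps gives item (2). \qed

\section{An example: the size of the output}\label{sec:example}

This section is not needed for Theorem~\ref{th:main}. It shows that the factor $\sqrt d$ in item (3) is necessary. Let $n=1$ and $d=k^2$ for an integer $k\ge2$, and let
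\[
f=(kX_0+X_1)^{d-1}(kX_1-X_0),\qquad g=\ii f,\qquad z_0=\zeta_t=\zeta=(k,1).
\]
These data satisfy the hypotheses of Theorem~\ref{th:main} and those of \cite{BL}.

In suitable orthonormal coordinates, $f$ is a multiple of $Y_0^{d-1}Y_1$ and $\zeta=(1,0)$. Hence $\mu(f,\zeta)=1$. In these coordinates $N_f$ is undefined at $(0,1)$ and, where defined, sends $(1,w)$ to the projective point
\[
\big(1-(d-2)|w|^2,\ -(d-1)|w|^2w\big).
\]
If $(2d-3)|w|^2\ge1$, this point is no closer to $\zeta$ than $(1,w)$. So every approximate zero $z$ associated with $\zeta$ has $\tan d_R(z,\zeta)<(2d-3)^{-1/2}\le1/k$.

Return to the original coordinates, and let $z=(a,b)\in\Z[\ii]^2$ be such an approximate zero. The point $e=(1,0)$ has $\tan d_R(e,\zeta)=1/k$. Thus $b\ne0$, and $|b|/\|z\|=\sin d_R(z,e)\le2/k$. It follows that $\|z\|\ge\sqrt d/2$, although $n=\mu(f,\zeta)=1$.

\section{Proof of Proposition \ref{prop:newton} and Theorem \ref{th:step}}\label{sec:proofs}

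\subsection{Two lemmas}
For a degree $l\geq1$, a vector $x$, a unit vector $z$ and $a\perp z$, consider the forms
\[
K_x=\ip Xx^l,\qquad E_{z,a}=\sqrt l\,\ip Xz^{l-1}\ip Xa.
\]
Every form $P$ of degree $l$ satisfies
\begin{equation}\label{eq:kernel}
\ip P{K_x}=P(x),\qquad\ip P{E_{z,a}}=DP(z)a/\sqrt l.
\end{equation}
The first identity is the multinomial theorem, and the second is its derivative at $z$ in the direction $a$. In particular $\|K_x\|=\|x\|^l$, $E_{z,a}\perp K_z$, and
\begin{equation}\label{eq:gram}
\ip{E_{z',a'}}{E_{z,a}}=\ip z{z'}^{l-1}\ip a{a'}+(l-1)\ip z{z'}^{l-2}\ip a{z'}\ip z{a'},
\end{equation}
the last term being absent if $l=1$. So $\|E_{z,a}\|=\|a\|$. Applying Cauchy--Schwarz to each component of a system $q$, we get
\begin{equation}\label{eq:eval}
\|\Delta^{-1}q(z)\|\le\|q\|,\qquad\|\Delta^{-1}Dq(z)a\|\le\|q\|\,\|a\|.
\end{equation}

\begin{lemma}\label{lem:lip}
The function $\rho$ is at most $1/\sqrt d$ and is $2$--Lipschitz on $\Sph\times\Pn$.
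\end{lemma}

\begin{proof}
The bound follows from (\ref{eq:min}) and (\ref{eq:eval}). Let $p,p'\in\Sph$, and let $z,z'$ be unit vectors with $d_R(z,z')=\theta$. After changing the phase of $z'$, we have $z'=z\cos\theta+b\sin\theta$ for a unit vector $b\perp z$. Let $a$ attain the minimum in (\ref{eq:min}), and put $\alpha=\ip ab$. The rotation of the span of $z,b$ which takes $z$ to $z'$ takes $a$ to the unit vector
\[
a'=a+\alpha\big((\cos\theta-1)b-z\sin\theta\big)\perp z'.
\]
We have $\ip a{a'}=1-|\alpha|^2(1-\cos\theta)\ge\cos\theta\geq0$ and $\ip a{z'}\ip z{a'}=-|\alpha|^2\sin^2\theta$. Hence (\ref{eq:gram}) is real and at least
\[
\cos^l\theta-(l-1)\sin^2\theta\ge1-\tfrac32l\theta^2,
\]
so that $\|E_{z',a'}-E_{z,a}\|\le\sqrt{3l}\,\theta$. By (\ref{eq:min}), (\ref{eq:eval}) and (\ref{eq:kernel}),
\[
\sqrt d\,\rho(p',z')\le\|\Delta^{-1}Dp(z')a'\|+\|p'-p\|\le\sqrt d\,\rho(p,z)+\sqrt{3d}\,\theta+d_\Sph(p,p').
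\]
Divide by $\sqrt d$ and use $\sqrt3\,\theta+d_\Sph\le2(\theta^2+d_\Sph^2)^{1/2}$. The roles of the two points are symmetric.
\end{proof}

\begin{lemma}\label{lem:chord}
Let $\|p\|=\|z\|=1$, $\rho=\rho(p,z)>0$ and $B=(Dp(z)|_{z^\perp})^{-1}$. Every $q\in\Hd$ satisfies $\|Bq(z)\|\le\|q\|/\rho$. If $q(z+v)=0$ with $v\perp z$ and $\|v\|\le\rho$, then
\begin{equation}\label{eq:chord}
\big\|(z-Bq(z))-(z+v)\big\|\le\big(\|q-p\|+\|q\|\,\|v\|\big)\frac{\|v\|}\rho.
\end{equation}
\end{lemma}

\begin{proof}
We have $\|B\Delta\|=1/(\sqrt d\,\rho)$, so (\ref{eq:eval}) gives the first claim. For $l\le d$, expanding the square with (\ref{eq:kernel}) gives
\[
\|K_{z+v}-K_z-\sqrt l\,E_{z,v}\|^2=(1+\|v\|^2)^l-1-l\|v\|^2\le l^2\|v\|^4.
\]
Here we used $l\|v\|^2\le d\rho^2\le1$ and $e^x-1-x\le x^2$ on $[0,1]$. By (\ref{eq:kernel}) and Cauchy--Schwarz, the remainder $R=q(z+v)-q(z)-Dq(z)v$ satisfies $\|\Delta^{-1}R\|\le\sqrt d\,\|q\|\,\|v\|^2$. Since $q(z+v)=0$ and $BDp(z)v=v$,
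\[
Bq(z)+v=-B\big(D(q-p)(z)v+R\big).
\]
Now apply (\ref{eq:eval}) to $q-p$ and use the value of $\|B\Delta\|$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:newton}}
Normalize $\|p\|=\|z\|=1$, and put $r=\rho(p,\zeta)$ and $\varepsilon=d_R(z,\zeta)\le r/10$. By Lemma~\ref{lem:lip}, $\rho(p,z)\ge0.8\,r$. Write $\zeta=z+v$ with $v\perp z$, so that $\|v\|\le1.01\,\varepsilon\le\rho(p,z)$. By (\ref{eq:chart}) and (\ref{eq:chord}) with $q=p$,
\[
d_R(N_p(z),\zeta)\le\frac{(1.01\,\varepsilon)^2}{0.8\,r}\le1.3\,\frac{\varepsilon^2}r\le0.13\,\varepsilon.
\]
The argument can be repeated, and induction gives $d_R(N_p^l(z),\zeta)\le0.13^{2^l-1}\varepsilon$. So $z$ is an approximate zero. Finally $d_R(z_1,\zeta)\le0.013\,r$, whence $\rho(p,z_1)\ge0.974\,r$ by Lemma~\ref{lem:lip}, and $0.013<0.974/64$. \qed

\subsection{Proof of Theorem \ref{th:step}}
Rescaling $z$, or multiplying $f$ and $g$ by the same positive number, changes nothing in the statement. So assume that $p=f_t$ and $z$ have norm $1$, and let $B$ be as in Lemma~\ref{lem:chord}.

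The segment projects to an arc of a great circle. Thus for $s\in[t,1]$,
\[
f_s/\|f_s\|=p\cos\theta(s)+w\sin\theta(s),
\]
where $\|w\|=1$, $\Real\ip wp=0$, and $\theta:[t,1]\to[0,\pi)$ is nondecreasing and $\Lambda$--Lipschitz with $\theta(t)=0$. Let $\tau(s)=\tan\theta(s)$ if $\theta(s)<\pi/2$, and $\tau(s)=\infty$ otherwise. When $\tau=\tau(s)$ is finite,
\begin{equation}\label{eq:convex}
q_s=p+\tau w,\qquad\delta(s)=\big\|\big(\tau,\ Bp(z)+\tau Bw(z)\big)\big\|.
\end{equation}
So $\delta\ge\tau$, and $\delta:[t,1]\to[0,\infty]$ is continuous. As a function of $\tau$, $\delta$ is convex. It is also $(2/\rho)$--Lipschitz in $\tau$, because $\|Bw(z)\|\le1/\rho$ and $\rho\le1$.

Let $m(s)=\tan d_R(z,\zeta_s)$. When this is finite, take the representative $\zeta_s=z+v$ with $v\perp z$ and $\|v\|=m(s)$. Inequality (\ref{eq:chord}) with $q=q_s$ gives the estimate on which everything rests:
\begin{equation}\label{eq:key}
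\tau(s)\le\frac\rho{20}\ \text{ and }\ m(s)\le\frac\rho{15}\quad\Longrightarrow\quad
\|y_s-\zeta_s\|\le\Big(\frac\rho{20}+\frac{21}{20}\cdot\frac\rho{15}\Big)\frac1{15}=\frac\rho{125}.
\end{equation}

\emph{Item (1).} By (\ref{eq:track}), $m(t)\le1.01\rho/64$. Since $\tau(t)=0$, (\ref{eq:key}) gives $\delta(t)\le m(t)+\rho/125<\rho/25$. As $\delta$ is convex in $\tau$ and $\tau$ is nondecreasing, the sets $\{\delta<\rho/25\}$ and $\{\delta<\rho/20\}$ are intervals beginning at $t$. If $1$ is long, the good parameters therefore form an interval $[a,b)$ with $\delta(a)=\rho/25$ and $\delta(b)=\rho/20$. On $[a,b]$ we have $\tau\le1/20$, so $\tau$ is $2\Lambda$--Lipschitz there. Hence $\rho/100\le(4\Lambda/\rho)(b-a)$, as claimed.

\emph{Item (2).} Let $s$ not be long. By the preceding paragraph, no $\sigma\in[t,s]$ is long. For these $\sigma$, (\ref{eq:key}) shows that
\[
m(\sigma)\le\frac\rho{15}\quad\Longrightarrow\quad m(\sigma)\le\delta(\sigma)+\frac\rho{125}<\frac\rho{15}.
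\]
The continuous function $m:[t,s]\to[0,\infty]$ starts below $\rho/15$ and never takes this value. So it stays below, and (\ref{eq:key}) and (\ref{eq:chart}) give
\begin{equation}\label{eq:error}
d_R(y_s,\zeta_s)\le\rho/125.
\end{equation}
Let $x=(p,z)$. We have $d_\Sph(p,f_s/\|f_s\|)=\arctan\tau(s)$ and $d_R(z,y_s)=\arctan\|y_s-z\|$, so
\begin{equation}\label{eq:move}
\delta(s)/1.01\le\dist(x,(f_s,y_s))\le\delta(s)<\rho/20.
\end{equation}
Lemma~\ref{lem:lip} now yields
\begin{equation}\label{eq:radius}
|\rho(f_s,\zeta_s)-\rho|\le2\Big(\frac\rho{20}+\frac\rho{125}\Big)<\frac\rho8
\end{equation}
and $\rho(f_s,z')\ge\rho-2(\rho/20+\rho/200)=0.89\,\rho$. On the other hand,
\[
d_R(z',\zeta_s)\le\frac\rho{200}+\frac\rho{125}=0.013\,\rho.
\]
This is less than $\rho(f_s,z')/64$, so $(s,z')$ is on track. It is also less than $\rho(f_s,\zeta_s)/10$, so $z'$ is an approximate zero by Proposition~\ref{prop:newton}.

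\emph{Item (3).} If $s$ is good, then (\ref{eq:error}) and (\ref{eq:move}) give
\[
\dist(x,(f_s,\zeta_s))\ge\frac\rho{25\cdot1.01}-\frac\rho{125}>\frac\rho{32}.
\]
At time $t$ the path is within $\rho/64$ of $x$. Before time $s$ it therefore travels a length of at least $\rho/64$ inside the ball of radius $\rho/32$ about $x$. By Lemma~\ref{lem:lip}, $\mu\ge16/(17\sqrt d\,\rho)$ on this ball. The condition length over $[t,s]$ is thus at least
\[
\frac\rho{64}\cdot\frac{16}{17\sqrt d\,\rho}=\frac1{68\sqrt d}.
\]
This proves Theorem~\ref{th:step}. \qed

\begin{remark}
The output is certified even if regularity is not known in advance. Assume only that $\zeta_0$ is nonsingular, that (\ref{eq:start}) holds, and that $f_t\neq0$ for all $t$. During a step from $t$ to $s$, the proof of (\ref{eq:radius}) gives $\rho(f_\sigma,\zeta_\sigma)\ge7\rho/8$ for as long as the regular continuation exists in $[t,s]$. Every limit point of this continuation is then a nonsingular zero. By compactness and the implicit function theorem, it extends to all of $[t,s]$. So if {\sc ChordTrack} stops, the path is regular and the output is correct.
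\end{remark}

\end{document}
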